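\documentclass[prx,aps,twocolumn]{revtex4-2}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\med}{median}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Without Amplification or Suppression, Physical Neural Networks Can Require Exponential Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that physical neural networks need amplification and suppression in addition to nonlinearity. Approximation theorems, however, show that passive networks can represent any monotone classification task. Here we determine what such a representation costs. For every two-class task with binary features, we find the exact minimum input current that a network of monotone elements needs to drive a load, over all sizes, topologies, and nonlinearities. For a monotone task with $n$ features, every passive network that beats random guessing by a fixed amount with a fixed output signal dissipates power $2^{\Omega(n/\log^4 n)}$. Amplifiers of gain two reduce this to $O(n)$. Suppression alone, in the form of inverted inputs, achieves power $O(n)$ for every task, at the price of a very large network. Amplifiers can therefore save an exponential amount of power, and no choice of monotone nonlinearity replaces them.
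\end{abstract}

\maketitle

\section{Introduction}
In the 1950s, many computers performed their logic with diodes and resistors. The signals weakened from gate to gate and had to be restored by vacuum tubes or transistors. The energy demand of artificial intelligence has now renewed interest in computing with passive components, and networks of tunable resistors have been built that train themselves with local rules~\cite{Dillavou2022,Dillavou2024}. Can a sufficiently well designed network of this kind do without amplifiers?

Stuhlm\"uller and Dijkstra concluded from simulations of small networks that physical learning needs nonlinearity, amplification, and suppression~\cite{SD}. They also cautioned that the required active components reduce the energy advantage of physical computing. The rigorous results available so far concern which functions can be represented. Networks without negative differential conductance compute only monotone functions~\cite{Lipka}, whereas resistors, diodes, and amplifiers with inverted inputs are universal approximators~\cite{SM}. Most recently, van Waarde, Scellier, and Nguyen proved that networks of monotone resistors approximate \emph{every} continuous, monotone, shift-equivariant function~\cite{vW}. For monotone classification tasks, expressivity thus gives no reason to use an amplifier. That theorem, however, assumes that no current is drawn from the output.

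Known limits on resources do not settle the question either. Lower bounds for networks with positive weights count the neurons of feedforward models~\cite{MR,HL}, and thermodynamic bounds on classifiers concern stochastic dynamics~\cite{Hasegawa,AE}. The classical no-gain property of resistive networks~\cite{Willson} says only that the output signal cannot exceed the input signal.

After introducing the model, we derive the exact minimum input current for any two-class task with binary features. The minimum turns out to be a quantity from Boolean circuit complexity~\cite{Razborov92,RZ}, which lets us use methods from that field. We then show that this minimum, and with it the dissipated power, can be exponential regardless of network size. Finally, we determine how amplification and suppression each remove this cost.

\section{Flow network basics}
\label{sec:model}
A network consists of nodes $a$ with potentials $v_a$, joined by elements that each carry a current $i$ from a node $a$ to a node $b$. We call an element \emph{monotone} if any two of its operating points with $(v_a,v_b)\neq(v_a',v_b')$ satisfy
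\begin{equation}
 v_a\ge v_a' \ \text{ and }\ v_b\le v_b' \quad\Longrightarrow\quad i\ge i' .
 \label{eq:mono}
\end{equation}
This includes Ohmic resistors, ideal and real diodes, current limiters, and transistors with a fixed gate potential, as well as pipes and check valves. It covers the elements of Ref.~\cite{vW} and the cooperative channels of Ref.~\cite{Lipka}. An element is \emph{passive} if in addition $i\,(v_a-v_b)\ge0$. Unless amplifiers are mentioned, all elements are monotone.

A task is a set $S\subseteq\{0,1\}^n$ of samples, divided into nonempty classes $X$ (positive) and $Y$ (negative). We write $U_k$ for the set of samples whose feature $k$ equals one. The task is \emph{monotone} if no positive sample lies componentwise below a negative one.

To present a sample $s$, input node $k$ is held at potential $V>0$ if $s\in U_k$ and at $0$ otherwise. Any number of \emph{rails}, including ground, are held at potentials that do not depend on the sample. The output node $o$ is connected to ground by a load of conductance $G>0$, which represents the detector or the next device. Kirchhoff's current law holds at the output and at all hidden nodes. We assume that a steady state exists for each sample and mark its values by a superscript $s$.

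The output potential is the same in all steady states of a given sample. To see this, take two of them and let $W$ be the set of nodes whose potential is strictly higher in the first. The net current out of $W$ vanishes in both states. By Eq.~\eqref{eq:mono}, each element leaving $W$ carries at least as much current in the first state. If $o$ were in $W$, the load would carry strictly more, a contradiction.

The network classifies with margin $\gamma>0$ if there is a threshold $\theta$ such that $v_o^s\ge\theta+\gamma$ on $X$ and $v_o^s\le\theta$ on $Y$. The two classes then differ in load current by at least $J=G\gamma$. A readout that compares two outputs performs a subtraction, so we count it as a form of suppression.

Let $I_k^s$ be the current supplied by input $k$, and let $\Delta I_k=\max_s I_k^s-\min_s I_k^s$ be its swing. We define the \emph{cost} of the network as
\begin{equation}
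 C=\frac{1}{J}\sum_k\Delta I_k .
\end{equation}
This ratio does not change when all conductances, including the load, are rescaled together. It charges nothing for hidden nodes, for the precision of the elements, or for current drawn from the rails. A lower bound on $C$ therefore holds for every architecture and every learning rule.

\section{How much current a network without amplifiers needs}

\subsection{The exact cost of a task}
\label{sec:exact}
Following Razborov~\cite{Razborov92}, we consider \emph{submodular measures}. These are nonnegative functions $\mu$ on the subsets of $S$ with $\mu(\emptyset)=\mu(S)=0$ and
\begin{equation}
 \mu(U\cup W)+\mu(U\cap W)\le\mu(U)+\mu(W)
 \label{eq:sub}
\end{equation}
for all $U,W\subseteq S$. To each task we assign the number
\begin{equation}
 M=\sup\{\mu(X):\ \mu(U_k)\le1\text{ for all }k\},
 \label{eq:M}
\end{equation}
which is the value of a linear program. For a monotone task, $X$ is a union of $|X|$ intersections of at most $n$ sets $U_k$, so Eq.~\eqref{eq:sub} gives $M\le n2^n$. Robere and Zuiddam showed that maxima of this kind describe the amortized size of comparator circuits~\cite{RZ}.

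Our central result is that, for every monotone task and every margin $0<\gamma<V$,
\begin{equation}
 \boxed{\ \min_{\text{networks}}C=M .\ }
 \label{eq:main}
\end{equation}
The minimum runs over all finite networks of monotone elements, with arbitrary loops, and it is attained by a passive network. We prove $C\ge M$ here, for any $\gamma>0$, and construct the optimal network in Appendix~\ref{app:attain}.

We first bring $\mu$ into a convenient form. Replace $\mu(U)$ by the minimum of $\mu(W)$ over all $W$ with $W\cap X\supseteq U\cap X$ and $W\cap Y\subseteq U\cap Y$. If $W$ and $W'$ are admissible for $U$ and $U'$, then $W\cup W'$ and $W\cap W'$ are admissible for $U\cup U'$ and $U\cap U'$. The new function is therefore again a submodular measure. It is nowhere larger than the old one and has the same value at $X$. We may thus assume that adding a positive sample never decreases $\mu$ and adding a negative sample never increases it. In particular,
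\begin{equation}
 \mu(U)=0\quad\text{if }U\subseteq Y\text{ or }U\supseteq Y .
 \label{eq:zero}
\end{equation}

Tellegen's theorem~\cite{Tellegen} follows from multiplying Kirchhoff's current law by arbitrary node weights and summing. We use weights that record how each node orders the samples:
\begin{enumerate}
\item Fix one reference order of $S$ in which $Y$ precedes $X$.
\item At each node $a$, list the samples by decreasing $v_a^s$, breaking ties by the reference order.
\item Set $z_a^s=\mu(B\cup\{s\})-\mu(B)$, where $B$ is the set of samples that precede $s$ in this list.
\end{enumerate}
These are the greedy vectors of Edmonds~\cite{Edmonds}. They are nonnegative on $X$, nonpositive on $Y$, and sum to zero. With the notation $\ip{z}{i}=\sum_s z^si^s$, every monotone element from $a$ to $b$ obeys
\begin{equation}
 \ip{z_a-z_b}{i}\ge0 ,
 \label{eq:element}
\end{equation}
a discrete relative of complete accretivity~\cite{BC}.

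To prove Eq.~\eqref{eq:element}, transform the list of $b$ into the list of $a$ by exchanging neighbors, exchanging only pairs that the two lists order differently. Suppose one exchange moves $s$ ahead of $s'$, and let $B$ be the set of samples ahead of both. The weight of $s$ rises, and that of $s'$ falls, by
\begin{align*}
 \kappa={}&\mu(B\cup\{s\})+\mu(B\cup\{s'\})\\
 &-\mu(B\cup\{s,s'\})-\mu(B)\ \ge 0 .
\end{align*}
No other weight changes. Since $s$ precedes $s'$ at $a$ and follows it at $b$, we have $v_a^s\ge v_a^{s'}$ and $v_b^s\le v_b^{s'}$. These are not both equalities, because ties are broken in the same way at both nodes. Equation~\eqref{eq:mono} gives $i^s\ge i^{s'}$. The exchange therefore contributes $\kappa(i^s-i^{s'})\ge0$, and summing over the exchanges proves Eq.~\eqref{eq:element}.

We now sum Eq.~\eqref{eq:element} over all elements other than the load. This gives
\begin{equation}
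 \sum_a\ip{z_a}{I_a}\ge0,
 \label{eq:tellegen}
\end{equation}
where $I_a$ is the total current flowing from node $a$ into these elements. There are four kinds of nodes.

At a hidden node, $I_a=0$. At a rail, the list is the reference order, so $z_a=0$ by Eq.~\eqref{eq:zero}.

At the output, $I_o=-Gv_o$ and $X$ precedes $Y$. The weights sum to $\mu(X)$ on $X$ and to $-\mu(X)$ on $Y$, so $\ip{z_o}{I_o}\le-\mu(X)J$.

At input $k$, the list consists of the blocks $Y\cap U_k$, $X\cap U_k$, $Y\setminus U_k$, and $X\setminus U_k$. By Eq.~\eqref{eq:zero}, the weights vanish on the first and last blocks and sum to $\mu(U_k)$ and $-\mu(U_k)$ on the middle two. Hence $\ip{z_k}{I_k}\le\mu(U_k)\Delta I_k$.

Inserting these into Eq.~\eqref{eq:tellegen}, we obtain for every submodular measure
\begin{equation}
 \mu(X)\,J\le\sum_k\mu(U_k)\,\Delta I_k ,
 \label{eq:law}
\end{equation}
which implies $C\ge M$.

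\subsection{Classification at exponential cost}
\label{sec:hard}
Useful measures come from matrix rank~\cite{Razborov90,Razborov92}. Let $A$ be any real matrix with rows indexed by $X$ and columns indexed by $Y$, and define
\begin{equation}
 \mu_A(U)=\operatorname{rank}A[\,X\cap U,\ Y\setminus U\,].
 \label{eq:rank}
\end{equation}
Attach to each positive sample its row of $A$, and to each negative sample the corresponding unit vector. Then $\mu_A(U)$ is the dimension spanned by the vectors of $U$, minus $|Y\cap U|$. Dimension is submodular and counting is additive, so $\mu_A$ is a submodular measure.

If $A$ has a single nonzero entry, Eq.~\eqref{eq:law} is a form of the classical no-gain property. If that entry belongs to a positive sample lying below a negative one, all $\mu_A(U_k)$ vanish. We then find $M=\infty$, which recovers the known restriction to monotone tasks. Larger matrices give much stronger bounds, because they use the fact that the \emph{same} elements must serve all samples.

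We apply this to a task of logical inference, a version of the generation problem of Ref.~\cite{RM}. Each of the $n$ features switches on one rule of the form ``if these facts hold, then so does that one,'' with at most two premises. A sample is positive if its rules imply a designated target fact. The task is monotone, and it is computed by $O(n)$ AND and OR gates. Reading these gates as minima and maxima shows that it lies within the representable class of Ref.~\cite{vW}.

In Appendix~\ref{app:rank}, we adapt the rank bounds of Refs.~\cite{RPRC,dR} to this task. For infinitely many $n$, we obtain a dataset with equally many positive and negative samples and the following property. Every subset that contains a fraction $1/2+\delta$ of the samples, with $\delta>0$, has
\begin{equation}
 M\ge2\delta\cdot2^{g},\qquad g=\Omega(n/\log^4n).
 \label{eq:hard}
\end{equation}
We may take this subset to be the samples that a given network classifies correctly with margin $\gamma$. Even an accuracy of $51\%$ therefore has exponential cost.

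A large cost implies large dissipation. Suppose that all elements are passive and that the rails are at $0$ and $V$. Let $P$ be the largest total power dissipated for any sample. Appendix~\ref{app:power} shows that
\begin{equation}
 P\ge\frac{M}{2n}\,G\gamma V .
 \label{eq:power}
\end{equation}
For the inference task, accuracy $1/2+\delta$ thus requires $P\ge\delta\,2^gG\gamma V/n$. Equivalently, at a fixed power the output signal is exponentially small.

If we do not ask that the task be easy for other hardware, the exponent becomes linear. Pitassi and Robere give a monotone function in NP and a real matrix $A$ with $\mu_A(X)/\max_k\mu_A(U_k)\ge2^{\Omega(n)}$~\cite{PR}. Together with Eq.~\eqref{eq:main} and $M\le n2^n$, this shows that the worst-case cost of a monotone task is $2^{\Theta(n)}$.

\section{What amplification and suppression each provide}
We model an \emph{amplifier} of current gain $\beta$ as a device that injects a current $\psi(v_a)$ into node $b$ while drawing $\psi(v_a)/\beta$ from node $a$. The rails supply the difference. The activation function $\psi$ may be any nondecreasing function, so the device does not suppress.

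This model includes a voltage amplifier with input conductance $G_{\rm in}$, output conductance $G_{\rm out}$, and a transfer function $\sigma$ whose slope lies between $0$ and $\sigma'_{\max}$. Such a device is equivalent to $\psi=G_{\rm out}\sigma$ and $\beta=\sigma'_{\max}G_{\rm out}/G_{\rm in}$, together with monotone elements from $a$ and $b$ to ground.

A network has $D$ \emph{stages} of amplification if its nodes other than the rails can be assigned levels $0,\dots,D$ such that monotone elements never join different levels and every amplifier leads to a higher level. A feature may be applied to several input nodes, each of which counts in $C$. If all gains are at most $\beta\ge1$, then
\begin{equation}
 \beta^D\,C\ge M ,
 \label{eq:gain}
\end{equation}
however many amplifiers each stage contains (Appendix~\ref{app:amp}). At polynomial cost and bounded gain, the inference task therefore needs $\Omega(n/\log^4n)$ successive stages. This is optimal up to the logarithmic factor. In the same appendix, we solve the task without errors using $O(n)$ amplifiers of gain two, with $\gamma=V$ and $C\le n/2$. The total power, including the supply of the amplifiers, is $O(n)\,GV^2$.

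To study suppression by itself, we allow no amplifiers but supply every feature together with its inverse. The currents of all $2n$ inputs count toward the cost and the power, so the inverters provide no hidden gain. Razborov showed that submodular measures are at most $O(n)$ once inverses are available~\cite{Razborov92}. By Eq.~\eqref{eq:main}, the exponential cost must then disappear. In Appendix~\ref{app:circuit}, we show that the exponential power disappears as well. For \emph{every} task, a passive network of ideal diodes and current limiters achieves
\begin{equation}
 \gamma=V,\qquad C\le16n,\qquad P=(4n+1)\,GV^2 .
 \label{eq:supp}
\end{equation}
This cost is optimal up to a constant if, for every feature, the task contains a positive and a negative sample that differ only in that feature. Applying Eq.~\eqref{eq:law} to each such pair gives $C\ge n$. Table~\ref{tab} compares the three types of network.

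\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
Available & $C$ & $P/GV^2$ & Size\\
\hline
Neither & $2^{\Omega(n/\log^4 n)}$ & $2^{\Omega(n/\log^4 n)}$ & any\\
Amplification & $\le n/2$ & $O(n)$ & $O(n)$\\
Suppression & $\le16n$ & $4n+1$ & $O(2^{2^n})$
\end{tabular}
\caption{Cost and power for the inference task when the margin is a fixed fraction of $V$. The first row is a lower bound for all passive networks. The other rows are achieved by explicit circuits, and the last row holds for every task.}
\label{tab}
\end{table}

The network behind Eq.~\eqref{eq:supp} is far too large to build, and some such blowup is probably unavoidable. Consider passive networks whose elements respond only to potential differences, and allow both inverted inputs and an arg\,max readout. Appendix~\ref{app:size} shows that if the size, $V/\gamma$, and $P/GV^2$ are polynomial in $n$, the computed function has Boolean circuits of polynomial size and polylogarithmic depth. With amplifiers, the same resources suffice for every Boolean circuit of polynomial size. For these networks, suppression cannot replace amplification unless P/poly equals nonuniform NC, which is widely believed to be false.

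\section{Conclusion}
We have determined the exact input current that a network of monotone elements needs for binary classification, and shown that it can be exponential in the number of features. This gives a quantitative form to the requirement proposed in Ref.~\cite{SD}, and it refines that proposal in two ways. Amplification can be needed even for tasks that passive networks represent perfectly, and there active components lower the power exponentially. If size is unrestricted, suppression alone suffices for linear power.

An assessment of a physical classifier should therefore state the load on its output and the currents at its inputs. An ideal voltmeter at the output can conceal an exponentially large amplifier.

Our results have several limitations. They concern steady states, and they do not show that the efficient networks can be found by training. The hard dataset is artificial and the bounds are asymptotic, so we make no claim about standard benchmarks. The unconditional lower bound assumes a threshold readout and uninverted inputs, and with suppression the need for amplification rests on a complexity assumption. Equation~\eqref{eq:gain} excludes feedback around amplifiers. Finally, the constructions use idealized elements, and the network attaining Eq.~\eqref{eq:main} minimizes input current, not size or supply power.

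\section{Data availability}
This work is analytical. No data or code were generated.

\appendix

\section{Networks that attain the bound}
\label{app:attain}
We start from the dual of the linear program~\eqref{eq:M}, as in Ref.~\cite{RZ}, and turn its solution into a steady state. Since $M$ is finite, duality provides numbers $c_k,\lambda_{UW},\rho_T\ge0$ with $\sum_kc_k=M$ such that, for every $T\neq\emptyset,S$,
\begin{multline}
 \sum_kc_k\delta_{T,U_k}+\sum_{U,W}\lambda_{UW}\big(\delta_{T,U\cup W}+\delta_{T,U\cap W}\big)\\
 =\delta_{T,X}+\rho_T+\sum_{U,W}\lambda_{UW}\big(\delta_{T,U}+\delta_{T,W}\big).
 \label{eq:dual}
\end{multline}

Write $\one_T$ for the indicator function of a set $T$ of samples. We introduce a hidden node $[T]$ for each $T\subseteq S$, with potential $w+\epsilon\one_T$, and a hidden node $[U,W]$ for each pair of subsets, with potential $w+\epsilon(\one_U+\one_W)$. Each node has its own offset $w$. We choose the offsets and $\epsilon>0$ so that the intervals $[w,w+2\epsilon]$ are disjoint and lie in $(\gamma,V)$. The output has potential $\gamma\one_X$. We prescribe the following currents, in units of $J$:
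\[
\begin{array}{ll}
 \text{input }k\to[U_k]: & c_k\one_{U_k},\\
 {[T]}\to[U,W],\ \ T=U,\,W: & \lambda_{UW}\one_T,\\
 {[U,W]}\to[T],\ \ T=U\cup W,\,U\cap W: & \lambda_{UW}\one_T,\\
 {[T]}\to\text{ground},\ \ T\ne\emptyset,S: & \rho_T\one_T,\\
 {[X]}\to o: & \one_X .
\end{array}
\]
Kirchhoff's law holds at $[U,W]$ because $\one_U+\one_W=\one_{U\cup W}+\one_{U\cap W}$. It holds at the output because $J=G\gamma$, and at $[T]$ by Eq.~\eqref{eq:dual}. The possible exceptions are $[\emptyset]$ and $[S]$, where any imbalance is independent of the sample. Each prescribed current can be written as a continuous nondecreasing function $\phi(v_a)$ of the potential at its starting node.

It remains to make the elements passive. Whenever an element leads from a hidden node to a hidden node of higher potential, we subtract a constant from $\phi$ so that its current is nonpositive for all samples. Every hidden node now has an imbalance that is independent of the sample. We cancel it by a constant current from the rail $V$ or to ground. All currents then flow from higher to lower potential, and no potential drop is zero. We give each element the characteristic
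\begin{equation}
 i=\med\{0,\ \phi(v_a),\ \Lambda(v_a-v_b)\}.
\end{equation}
It is continuous, monotone, and passive, and for large $\Lambda$ it reproduces the prescribed currents. It resembles a transistor with a fixed gate potential, whose saturation current is set by one of its two terminals.

We have thus found a steady state with margin $\gamma$ and $\Delta I_k\le c_kJ$. The output is unique by Sec.~\ref{sec:model}, so the network solves the task with $C\le M$.

\section{From current to power}
\label{app:power}
For each sample, decompose the currents, including that of the load, into flows along cycles and along simple paths that begin and end at inputs or rails. Each cycle and path follows the direction of the current. By passivity, the potential never rises along any of them. Cycles, and paths whose ends have equal potential, therefore use only elements with zero drop. We delete these flows. Kirchhoff's law and the load current are unaffected.

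Equation~\eqref{eq:mono} still holds between any two samples. A modified current belongs to a zero drop and has moved toward zero. Any operating point that Eq.~\eqref{eq:mono} compares with it has a nonzero drop and is unmodified. If that drop is positive, its current is at least zero and at least the old current, hence at least the new one. The case of a negative drop is symmetric.

The remaining paths run from potential $V$ to potential $0$ and account for all dissipation, so together they carry at most $P/V$. Every input now has a swing of at most $2P/V$. The proof of $C\ge M$ used only Kirchhoff's law and Eq.~\eqref{eq:mono} between samples. It therefore gives $MJ\le2nP/V$, which is Eq.~\eqref{eq:power}.

\section{Rank bound for the inference task}
\label{app:rank}
The link between pebbling and matrix rank used here is due to Refs.~\cite{RPRC,dR}. We give a direct proof with a matrix of full rank, which also covers imperfect classifiers. Related bounds that allow errors are known for switching networks~\cite{FPRC}.

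In the pebble game on a directed acyclic graph, a pebble may be placed on a vertex when all its predecessors carry pebbles, and it may be removed at any time. Paul, Tarjan, and Celoni proved that there are arbitrarily large graphs of in-degree at most two, with $N+1$ vertices, in which pebbling a certain vertex $t$ requires more than $g=\lfloor cN/\log N\rfloor$ pebbles at once~\cite{PTC}. Here $c>0$ is a constant. Deleting the vertices from which $t$ cannot be reached preserves this statement, so we take $t$ to be the only sink.

Set $r=\lceil2eN/g\rceil=O(\log N)$. Each vertex $p\ne t$ carries $r$ facts $(p,1),\dots,(p,r)$, and $t$ carries only the target fact $(t,1)$. A \emph{rule} $(p,\alpha)$ selects one fact $(p,\alpha_p)$ at $p$ and one fact $(q,\alpha_q)$ at each predecessor $q$. It states that the latter facts imply the former. There is one feature for each rule, so $N\le n\le(N+1)r^3$ and $g=\Omega(n/\log^4n)$.

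Let $\xi$ and $\eta$ range over the $r^N$ ways of selecting one fact at each vertex. The sample $x^\xi$ switches on exactly the rules that agree with $\xi$. These imply every fact $(p,\xi_p)$, so $x^\xi$ is positive. The sample $y^\eta$ switches \emph{off} exactly the rules $(p,\alpha)$ with $\alpha_p=\eta_p$ and $\alpha_q\ne\eta_q$ for all predecessors $q$. By induction along the graph, no fact $(p,\eta_p)$ is implied, so $y^\eta$ is negative. These $2r^N$ distinct samples form the dataset.

Let $\mathcal R$ be the family of vertex sets that can be reached from $\emptyset$, without ever exceeding size $g$, by adding or removing a vertex whose predecessors all belong to the current set. These are legal pebbling moves, so no set in $\mathcal R$ contains $t$. Define
\begin{equation}
 A_{\xi\eta}=\sum_{Q\in\mathcal R}(-1)^{|Q|}\prod_{p\notin Q}\delta_{\xi_p\eta_p}.
\end{equation}
Up to its sign, the term $Q$ is a Kronecker product of $N$ matrices of size $r\times r$, with the all-ones matrix at each $p\in Q$ and the identity elsewhere. It has rank $r^{N-|Q|}$, and its eigenvalues lie in $\{0,r^{|Q|}\}$. All terms can be diagonalized simultaneously, and the term $Q=\emptyset$ is the identity. Every eigenvalue of $A$ is therefore an integer congruent to $1$ modulo $r$. Hence $\mu_A(X)=r^N$.

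Now let $k$ be the feature of the rule $(p,\alpha)$. Throughout the submatrix that defines $\mu_A(U_k)$, we have $\xi_p=\eta_p$ and $\xi_q\ne\eta_q$ for all predecessors $q$ of $p$. Only the sets $Q$ that contain all these predecessors contribute. Among them, the terms $Q\not\ni p$ and $Q\cup\{p\}$ cancel whenever both belong to $\mathcal R$. A contributing set that contains $p$ always has such a partner, and so does one of size less than $g$ that does not contain $p$. Only sets of size exactly $g$ remain, so
\begin{equation}
 \mu_A(U_k)\le\binom Ng r^{N-g}\le\Big(\frac{eN}{gr}\Big)^gr^N\le2^{-g}r^N .
\end{equation}

Keeping a fraction $1/2+\delta$ of the samples deletes $(1-2\delta)r^N$ rows and columns in total. The remaining matrix has rank at least $2\delta r^N$, and the ranks for the features do not increase. Dividing its measure by $2^{-g}r^N$ proves Eq.~\eqref{eq:hard}.

\section{Networks with amplifiers}
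\label{app:amp}
To prove Eq.~\eqref{eq:gain}, we repeat the argument of Sec.~\ref{sec:exact} with weights $\omega_az_a$, where $\omega_a=\beta^{D-\ell}$ for a node at level $\ell$. The rails still have zero weight. Each monotone element again contributes a nonnegative term.

For an amplifier from $a$ to $b$, the current $\psi=\psi(v_a)$ satisfies Eq.~\eqref{eq:mono} whatever the second node is. Applying Eq.~\eqref{eq:element} to $b$ and to a rail gives $\ip{z_a}{\psi}\ge\ip{z_b}{\psi}$ and $\ip{z_a}{\psi}\ge0$. Since $\omega_a\ge\beta\omega_b$, the amplifier contributes at least
\begin{equation}
 \frac{\omega_a}{\beta}\ip{z_a}{\psi}-\omega_b\ip{z_b}{\psi}\ge0 .
\end{equation}
It follows that $\omega_o\mu(X)J\le\sum_k\omega_k\mu(U_k)\Delta I_k$. Equation~\eqref{eq:gain} now follows from $\omega_o\ge1$ and $\omega_k\le\beta^D$.

For the upper bound, take a circuit of AND and OR gates with at most two inputs each. Inserting one-input OR gates increases its size by a constant factor and ensures that each gate feeds at most two wires and each feature feeds one. Put $J=GV$. Each gate becomes a node, and each wire becomes an amplifier of gain two with
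\begin{equation}
 \psi(v)=\begin{cases}
 Gv&\text{leaving an input},\\
 2G\min(v,V/2)&\text{leaving an OR},\\
 2G\max(v-V/2,0)&\text{leaving an AND}.
 \end{cases}
\end{equation}
A gate with $m\le2$ outgoing wires also receives an element to ground with current $2Gv-m\psi(v)/2$, which is monotone and passive. The total current drawn from its node is then $2Gv$. If $j$ incoming wires carry $J$ and the rest carry nothing, the node settles at $v=jV/2$. Its outgoing wires carry $J$ or $0$ according to the value of the gate. The last wire drives the load, which gives $\gamma=V$.

Each input has a swing of at most $J/2$, and each amplifier takes at most $J$ from a supply at $V$. Hence $C\le n/2$, and $P/GV^2$ is bounded by a constant times the circuit size. The inference task needs at most two AND gates and one OR gate per rule, so its size is $O(n)$.

\section{Effects of limiting the network size}
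\label{app:size}
Consider a passive network with rails at $0$ and $V$ that classifies all of $\{0,1\}^n$. It has $K$ elements, including a load $G$ at each output, and each element responds only to its drop $u$. Inverted inputs are allowed. The readout is either a threshold with margin $\gamma$ or an arg\,max in which the correct output leads by $\gamma$.

After the deletions of Appendix~\ref{app:power}, all currents are bounded by $I_*=\max(P/V,GV)$. The operating points of an element $e$, together with $(0,0)$, are monotonically ordered. They therefore lie on the subdifferential of a convex function $\Phi_e(u)$ that is minimal at $0$ and has slopes bounded by $I_*$. For a load we take $\Phi_e=Gu^2/2$, which obeys the same bound on $[-V,V]$. By Kirchhoff's law, the steady state $v^*$ minimizes the co-content $E=\sum_e\Phi_e$~\cite{Millar}. The quadratic load term gives
\begin{equation}
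 E(v)-E(v^*)\ge\tfrac12G(v_o-v_o^*)^2
\end{equation}
for each output. Clipping the potentials to $[0,V]$ does not increase $E$.

Restrict the potentials to multiples of $V/L$ in $[0,V]$, and round the slopes of each $\Phi_e$ between grid points down to multiples of $I_*/L$. This preserves convexity. Each of the two roundings changes $E$ by at most $KVI_*/L$, so any minimizer of the rounded problem has $E-E(v^*)\le3KVI_*/L$. For an integer $L>24KVI_*/(G\gamma^2)$, its outputs differ from the true ones by less than $\gamma/2$, which determines the label. Under our assumptions, $L$ can be chosen polynomial in $n$.

The rounded problem minimizes a sum of integer-valued convex functions of differences of integer variables. By Ishikawa's construction~\cite{Ishikawa}, it is a minimum-cut problem of polynomial size with polynomially bounded integer capacities. The value of such a cut can be computed in randomized NC~\cite{KUW}, and hence by nonuniform circuits of polynomial size and polylogarithmic depth~\cite{Adleman}. Computing it in parallel with an output pinned to each grid value yields a minimizing value of that output, and thus the label.

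By contrast, De Morgan's laws convert any Boolean circuit into an AND--OR circuit of proportional size on the features and their inverses. Appendix~\ref{app:amp} realizes this circuit with amplifiers at proportional size and power.

\section{Circuit realization with suppression}
\label{app:circuit}
The wiring below follows Potechin's amortized branching programs~\cite{Potechin}. We implement it with passive elements.

An ideal \emph{limiter} of capacity $c$ carries no current at negative drop, current $c$ at positive drop, and any current in $[0,c]$ at zero drop. An ideal diode is the case $c=\infty$. A \emph{switch} of capacity $c$ from $a$ to $b$ is controlled by an input $\ell$ and its inverse $\bar\ell$. It has one internal node $m$, two limiters $\ell\to m$ and $a\to\bar\ell$ of capacity $c$, and two diodes $m\to a$ and $m\to b$. We use three of its operating states.
\begin{enumerate}
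\item If $v_\ell=0$ and $v_a,v_b\in[0,V]$, take $v_m=0$ and all currents zero. The switch is disabled.
\item If $v_\ell=V$ and $v_a=v_b=V$, take $v_m=V$ and let both limiters and the diode $m\to b$ carry $c$. The switch removes $c$ from $a$ and delivers $c$ to $b$.
\item If $v_\ell=V$ and $v_a=v_b=0$, take $v_m=0$ and let both limiters and the diode $m\to a$ carry $c$. The net currents at $a$ and $b$ vanish.
\end{enumerate}

Extend the labels to a function $f$ on $\{0,1\}^n$ and put $J=GV$. Let $F_k$ be the set of Boolean functions of the first $k$ features, and let $J_k=2J/|F_k|$. The network has two halves, each with one node for every $h\in F_k$ and $k=0,\dots,n$. For $k\ge1$ and $j\in\{0,1\}$, a switch of capacity $J_k$ joins $h\in F_k$ to its restriction $h|_{x_k=j}\in F_{k-1}$ and is enabled when $x_k=j$. The switches point toward larger $k$ in the first half and toward smaller $k$ in the second.

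We identify the node $h\in F_n$ of the first half with the node $h\oplus f\oplus1$ of the second, where $\oplus$ is addition modulo two. In the first half, the constants $1,0\in F_0$ are the rail $V$ and ground. In the second half, each constant carries a load $G$, and the constant $1$ is the output.

For a sample $x$, call a node $h$ \emph{active} if $h(x)=1$ in the first half, or if $h(x)=f(x)$ in the second. The two definitions agree on the shared nodes. Put the active nodes at $V$ and the others at $0$. An enabled switch always joins nodes of equal potential, so every switch is in one of the three states above.

Within either half, an active node of level $k\ge1$ has one enabled switch to level $k-1$, which carries $J_k$. For $k<n$, it has $|F_{k+1}|/|F_k|$ enabled switches to level $k+1$, which together also carry $J_k$. In the second half, the active constant receives $J_0=GV$, which is exactly its load current. The inactive nodes exchange no net current. Kirchhoff's law therefore holds, and the unique output is $v_o=Vf(x)$.

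The enabled switches controlled by one feature have total capacity $2|F_k|J_k=4J$. Each of the $2n$ inputs thus supplies $4J$ when it is high and absorbs $4J$ when it is low, which gives $C\le16n$. The $n$ high inputs and the rail together supply $(4n+1)J$ at potential $V$. This proves Eq.~\eqref{eq:supp}.

\begin{thebibliography}{99}
\bibitem{Dillavou2022} S. Dillavou, M. Stern, A. J. Liu, and D. J. Durian, Demonstration of decentralized physics-driven learning, Phys. Rev. Applied \textbf{18}, 014040 (2022).
\bibitem{Dillavou2024} S. Dillavou \emph{et al.}, Machine learning without a processor: Emergent learning in a nonlinear analog network, Proc. Natl. Acad. Sci. USA \textbf{121}, e2319718121 (2024).
\bibitem{SD} N. C. X. Stuhlm\"uller and M. Dijkstra, Physical neural networks need nonlinearity, amplification, and suppression for learning, arXiv:2606.26989.
\bibitem{Lipka} P. Lipka-Bartosik \emph{et al.}, Thermodynamic networks: Harnessing non-equilibrium steady states for computation, arXiv:2605.15985.
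\bibitem{SM} B. Scellier and S. Mishra, A universal approximation theorem for nonlinear resistive networks, arXiv:2312.15063.
\bibitem{vW} H. J. van Waarde, B. Scellier, and E. T. Nguyen, Target-clamped contrastive learning in nonlinear resistive networks with monotone elements, arXiv:2611.24162.
\bibitem{MR} D. Mikulincer and D. Reichman, Size and depth of monotone neural networks: Interpolation and approximation, arXiv:2207.05275.
\bibitem{HL} C. Hertrich and G. Loho, Neural networks and (virtual) extended formulations, arXiv:2411.03006.
\bibitem{Hasegawa} Y. Hasegawa, Thermodynamics of classifiers, arXiv:2605.24365.
\bibitem{AE} T. Aslyamov and M. Esposito, Physical limits to stochastic classifiers, arXiv:2610.20481.
\bibitem{Willson} A. N. Willson, The no-gain property for networks containing three-terminal elements, IEEE Trans. Circuits Syst. \textbf{22}, 678 (1975).
\bibitem{Razborov92} A. A. Razborov, On submodular complexity measures, in \emph{Boolean Function Complexity} (Cambridge University Press, 1992), p. 76.
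\bibitem{RZ} R. Robere and J. Zuiddam, Amortized circuit complexity, formal complexity measures, and catalytic algorithms, in \emph{Proc. FOCS} (2021), p. 759.
\bibitem{Tellegen} B. D. H. Tellegen, A general network theorem, with applications, Philips Res. Rep. \textbf{7}, 259 (1952).
\bibitem{Edmonds} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and Their Applications} (Gordon and Breach, 1970), p. 69.
\bibitem{BC} P. B\'enilan and M. G. Crandall, Completely accretive operators, in \emph{Semigroup Theory and Evolution Equations} (Dekker, 1991), p. 41.
\bibitem{Razborov90} A. A. Razborov, Applications of matrix methods to the theory of lower bounds in computational complexity, Combinatorica \textbf{10}, 81 (1990).
\bibitem{RM} R. Raz and P. McKenzie, Separation of the monotone NC hierarchy, Combinatorica \textbf{19}, 403 (1999).
\bibitem{RPRC} R. Robere, T. Pitassi, B. Rossman, and S. A. Cook, Exponential lower bounds for monotone span programs, in \emph{Proc. FOCS} (2016); ECCC TR16-064.
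\bibitem{dR} S. F. de Rezende, O. Meir, J. Nordstr\"om, T. Pitassi, R. Robere, and M. Vinyals, Lifting with simple gadgets and applications to circuit and proof complexity, arXiv:2001.02144.
\bibitem{PR} T. Pitassi and R. Robere, Strongly exponential lower bounds for monotone computation, in \emph{Proc. STOC} (2017); ECCC TR16-188.
\bibitem{FPRC} Y. Filmus, T. Pitassi, R. Robere, and S. A. Cook, Average case lower bounds for monotone switching networks, in \emph{Proc. FOCS} (2013).
\bibitem{PTC} W. J. Paul, R. E. Tarjan, and J. R. Celoni, Space bounds for a game on graphs, Math. Systems Theory \textbf{10}, 239 (1977).
\bibitem{Millar} W. Millar, Some general theorems for non-linear systems possessing resistance, Philos. Mag. \textbf{42}, 1150 (1951).
\bibitem{Ishikawa} H. Ishikawa, Exact optimization for Markov random fields with convex priors, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{25}, 1333 (2003).
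\bibitem{KUW} R. M. Karp, E. Upfal, and A. Wigderson, Constructing a perfect matching is in random NC, Combinatorica \textbf{6}, 35 (1986).
\bibitem{Adleman} L. Adleman, Two theorems on random polynomial time, in \emph{Proc. FOCS} (1978), p. 75.
\bibitem{Potechin} A. Potechin, A note on amortized branching program complexity, in \emph{Proc. CCC} (2017).
\end{thebibliography}

\end{document}
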